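\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\sfe{\mathsf{e}}

\begin{document}

\title[Square roots and strong solutions]
{On square roots of the diffusion matrix that make It\^o's equations strongly solvable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a uniformly nondegenerate diffusion matrix and $b$ a drift. If $b$ and $Da$ are small in a Morrey class with some exponent $q>1$, we construct $\sigma$ with $\sigma\sigma^{*}=a$ for which the It\^o equation has a strong solution from every starting point, pathwise unique among admissible solutions. The theorem also covers time dependent coefficients and, in every dimension, matrices $a$ that are only H\"older continuous of order greater than $1/2$. For each $\mu<1/2$ we find one $\sigma$ with $\sigma\sigma^{*}=I$ that serves all distributional drifts of class $C^{-\mu}$.
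\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, and let $a(t,x)$ and $b(t,x)$ be Borel functions on $\bR^{d+1}$ with values in the positive definite $d\times d$ matrices and in $\bR^{d}$, respectively. It\^o's way of constructing a diffusion governed by
$$
\cL=\partial_{t}+\tfrac12a^{ij}D_{ij}+b^{i}D_{i}
$$
is to choose $d_{1}\geq d$ and a Borel $d\times d_{1}$ matrix $\sigma$ with $\sigma\sigma^{*}=a$, and to solve
\begin{equation}\label{sde}
x_{t}=x+\int_{0}^{t}\sigma(s,x_{s})\,dw_{s}+\int_{0}^{t}b(s,x_{s})\,ds,
\end{equation}
where $w_{t}$ is a $d_{1}$-dimensional Wiener process relative to a complete filtration $\{\cF_{t}\}$. A solution is strong if it is adapted to the completed filtration of $w$. The possible laws of solutions depend only on $a$ and $b$, but strong solvability depends on $\sigma$ as well. For instance, \cite{Kr23} discusses a $\sigma$ with $\sigma\sigma^{*}=I$ for which the driftless equation has no strong solution starting at the origin.

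The theory that grew out of \cite{Zv,Ve,KR} takes $\sigma$ as given. After the critical Lebesgue classes were reached in \cite{Kr21,RZ}, Krylov \cite{Kr23} proved strong solvability when $b$ and $D\sigma$ are small in Morrey classes, with exponents greater than $d/2+1$ and $2$, respectively. For $\sigma=I$ he conjectured that any exponent $q>d/2$ suffices for $b$. Kinzebulatov and Madou \cite{KM} treated form-bounded drifts, which covers $q>2$. For variable $\sigma$ see \cite{Kr22,BK} and Luo and Zhao \cite{LZ}, who allow both $b$ and $D\sigma$ to be form-bounded.

All these results need $b$ and $D\sigma$ to be locally square integrable. Weak solutions are known under much less. When $a=I$, they exist for small Morrey drifts with any $q>1$ \cite{Ki} and for distributional drifts of regularity above $-1/2$ \cite{FIR}. Hess-Childs and Rowan \cite{HR} showed that in the latter class the equation with $\sigma=I$ may have no strong solution. There is a similar gap for the diffusion coefficient. H\"older exponent $1/2$ gives pathwise uniqueness on the line \cite{YW}, while the multidimensional condition of \cite{WY} admits no exponent below $1$.

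We show that these gaps disappear once one uses the freedom to choose $\sigma$. The whole Morrey range $q>1$, matrices $a$ of H\"older order above $1/2$, and drifts of regularity above $-1/2$ when $a=I$ all admit a square root for which \eqref{sde} is strongly well posed. We know of no earlier result of this kind.

As an illustration, let $d=3$ and
$$
a(x)=\Big(4+\sum_{k\geq0}2^{-2k/3}\cos\big(2^{k}(x^{1}+x^{2}+x^{3})\big)\Big)I,\qquad
|b(t,x)|=\frac{\gamma}{|(x^{1},x^{2})|},
$$
with an arbitrary Borel direction of $b$. This $a$ is nowhere differentiable, and $b$ is not locally square integrable. Our theorem applies if $\gamma$ is small.

Our square root is $\sigma=((a-\delta I/2)^{1/2},\Gamma)$ with $\Gamma\Gamma^{*}=\delta I/2$, and $\Gamma$ is made rough on purpose. Its $i$th row uses its own Wiener processes and oscillates in $x^{i}$ with an exponent $\beta$ slightly above $1/2$. If $z$ is the difference of two solutions, the main noise in $z^{i}$ is then of order $|z^{i}|^{\beta}$, as it would be on the line. A smoothed version of $\sum_{i}|z^{i}|^{\theta}$, $\theta<1$, acquires a strictly negative drift, which absorbs the errors caused by $a$ and $b$. For singular coefficients the amplitude of the oscillations has to follow a maximal function of the coefficients scale by scale, and the absorption takes place only after averaging in time.

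Several ideas here have predecessors. Krylov \cite{Kr21,Kr23} adds a noise of size $|D\sigma|$ to the equation in variations as a tool for his estimates. Prokaj \cite{Pr} showed that an additional noise restores pathwise uniqueness in Tanaka's equation. It is known from \cite{GV,LR} that rough compressible noise can make trajectories coalesce. \'Emery and Schachermayer \cite{ES} showed that the solution of Tsirelson's equation is a functional of a Wiener process other than the driving one. We also use Assouad's grouping of scales \cite{As}, the weights of Coifman and Rochberg \cite{CR}, Levi's parametrix, and a scale dependent form of Zvonkin's transformation \cite{Zv}.

Our notation is as follows. $B_{\rho}(x)$ is the open ball with center $x$ and radius $\rho$, and $C_{\rho}(t,x)=(t-\rho^{2},t+\rho^{2})\times B_{\rho}(x)$. The symbol $D$ stands for derivatives in $x$, $\fint$ for an average, and
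$$
M_{\rho}F(t,x)=\sup_{R\geq\rho,\,R>0}\fint_{C_{R}(t,x)}|F|,\qquad M=M_{0}.
$$
The letters $N$ and $c$ denote positive constants depending only on $d$ and on the numbers $\delta,\alpha,q,p$ fixed in the next section. Constants called $C$ may depend on other fixed data as well.

\section{Main results}

Fix $\delta\in(0,1)$, $\alpha\in(1/2,1]$, $q>1$, and $p$ such that
$$
1<p<q,\qquad p\leq\min(2\alpha,5/4).
$$

\begin{assumption}\label{A1}
The eigenvalues of $a(t,x)$ belong to $[\delta,\delta^{-1}]$ for all $(t,x)$.
\end{assumption}

The next assumption contains a parameter $\varepsilon\in(0,1]$.

\begin{assumption}\label{A2}
There are $R_{0}>0$ and a Borel function $h\geq|b|$ such that for almost all $(t,x)$ and all $\rho\leq R_{0}$
\begin{equation}\label{osc}
\fint_{B_{\rho}(x)}|a(t,y)-a(t,x)|\,dy\leq\big(\rho h(t,x)\big)^{\alpha},
\end{equation}
\begin{equation}\label{mor}
\Big(\fint_{C_{\rho}(t,x)}h^{q}\Big)^{1/q}\leq\varepsilon\rho^{-1}.
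\end{equation}
\end{assumption}

\begin{definition}\label{adm}
A solution of \eqref{sde} is \emph{admissible} if, for every $T<\infty$,
$$
\int_{0}^{T}\big(M(h^{q})\big)^{p/q}(t,x_{t})\,dt<\infty\quad\text{(a.s.)}.
$$
\end{definition}

\begin{remark}
Suppose that $a(t,\cdot)\in W^{1}_{1,\mathrm{loc}}$. By Poincar\'e's inequality, \eqref{osc} holds with $\alpha=1$ and
$$
h(t,x)=|b(t,x)|+N\sup_{\rho\leq R_{0}}\fint_{B_{\rho}(x)}|Da(t,y)|\,dy.
$$
The maximal operator is bounded in Morrey spaces with exponent $q>1$ \cite{CF}. So for time independent coefficients Assumption \ref{A2} follows from
\begin{equation}\label{ell}
\Big(\fint_{B_{\rho}(x)}(|b|+|Da|)^{q}\,dy\Big)^{1/q}\leq c\,\varepsilon\rho^{-1},\qquad x\in\bR^{d},\ \rho\leq R_{0}.
\end{equation}
This is a condition of the type used in \cite{Kr23}, with both exponents lowered to any $q>1$. The form-bounded coefficients of \cite{KM,LZ} with a small form bound satisfy the assumption with $q=2$. A constant can always be added to $h$ at the price of doubling $\varepsilon$ and decreasing $R_{0}$. Hence one may add a bounded term to $b$, and a term that is $\alpha$-H\"older in $x$, of any norm, to $a$.
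\end{remark}

\begin{theorem}\label{main}
There exist $\varepsilon>0$ and an integer $d_{1}$, depending only on $d,\delta,\alpha,q,p$, with the following property. Under Assumptions \ref{A1} and \ref{A2} there is a Borel $d\times d_{1}$ matrix $\sigma(t,x)$ with $\sigma\sigma^{*}=a$ such that, for every $x\in\bR^{d}$ and on any probability space carrying a $d_{1}$-dimensional Wiener process, equation \eqref{sde} has an admissible strong solution, and every admissible solution is indistinguishable from it.

If $a$ and $h$ do not depend on $t$, neither does $\sigma$.
\end{theorem}

The proof also shows that the law of an admissible solution is the same for all square roots of $a$, and that it is the limit of the laws corresponding to mollified coefficients.

When $h$ is constant, all solutions are admissible, and we get a multidimensional counterpart of the Yamada--Watanabe theorem.

\begin{corollary}\label{cor}
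Let Assumption \ref{A1} hold, let $a$ be H\"older continuous in $x$ of order $\alpha>1/2$ uniformly in $t$, and let $b$ be bounded. Then $a$ has a square root $\sigma$, H\"older continuous in $x$, for which \eqref{sde} has a strong solution and pathwise uniqueness holds among all solutions.
\end{corollary}

\begin{remark}
Let $a=I$. Then $\bar w_{t}=\int_{0}^{t}\sigma(s,x_{s})\,dw_{s}$ is a $d$-dimensional Wiener process, and
$$
x_{t}=x+\bar w_{t}+\int_{0}^{t}b(s,x_{s})\,ds.
$$
This is the equation of Krylov's conjecture. For every $q>1$, Theorem \ref{main} represents its solution as a nonanticipating functional of $w$. We do not claim that $x$ is a functional of $\bar w$, so the theorem says nothing about the conjecture for the prescribed root $\sigma=I$.
\end{remark}

Our second theorem concerns $a=I$ and $b\in L_{\infty}([0,T];C^{-\mu})$, where $\mu\in(0,1/2)$ and $C^{-\mu}=B^{-\mu}_{\infty,\infty}$. For large $\lambda$ the problem $\cL u-\lambda u=-b$, $u(T,\cdot)=0$, has a solution with a H\"older continuous gradient (see Section \ref{sec8}). Following \cite{FIR}, we understand \eqref{sde} on $[0,T]$ as
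\begin{equation}\label{virt}
x_{t}+u(t,x_{t})=x+u(0,x)+\lambda\int_{0}^{t}u(s,x_{s})\,ds+\int_{0}^{t}\big(I+Du(s,x_{s})\big)\sigma(x_{s})\,dw_{s}.
\end{equation}

\begin{theorem}\label{dist}
For each $\mu\in(0,1/2)$ there is a H\"older continuous $d\times d_{1}$ matrix $\sigma(x)$ with $\sigma\sigma^{*}=I$, depending only on $d$ and $\mu$, with the following property. For every $T$, every $b\in L_{\infty}([0,T];C^{-\mu})$, all sufficiently large $\lambda$, and every $x$, equation \eqref{virt} has a strong solution, and pathwise uniqueness holds.
\end{theorem}

\begin{remark}
The planar drifts of \cite{HR} belong to this class and to $L_{1}([0,T];C_{b})$. For such drifts every ordinary solution of \eqref{sde} satisfies \eqref{virt}: apply It\^o's formula to the functions $u$ built from mollifications of $b$ and pass to the limit. Thus the same diffusion is not a strong solution for $\sigma=I$ and is one for our $\sigma$.

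The change of variables $x\mapsto x+u(t,x)$ turns these examples into equations with bounded drift and a nondegenerate diffusion coefficient of H\"older order above $1/2$, for which pathwise uniqueness fails. So the choice of $\sigma$ cannot be dispensed with in Corollary \ref{cor} either.
\end{remark}

\section{A family of weights}

We begin with a normalization. Since $a$ is bounded, adding the constant $C_{0}=N/R_{0}$ to $h$ makes \eqref{osc} true for all $\rho>0$. Then \eqref{mor} holds with $2\varepsilon$ for $\rho\leq R_{1}:=\varepsilon/C_{0}$. Parabolic scaling turns $R_{1}$ into $1$ and $C_{0}$ into $\varepsilon$. Neither step affects admissibility. We may therefore assume that \eqref{osc} holds for all $\rho>0$ and
\begin{equation}\label{norm}
h\geq\varepsilon\vee|b|,\qquad\Big(\fint_{C_{\rho}(t,x)}h^{q}\Big)^{1/q}\leq2\varepsilon\rho^{-1}\quad\text{for }\rho\leq1.
\end{equation}

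Set $\beta=p/2\in(1/2,5/8]$. Let $\phi_{R}(t,x)$ be the probability density on $\bR^{d+1}$ proportional to $\big(1+(|t|^{1/2}+|x|)/R\big)^{-d-3}$, and define
$$
g_{\rho}=\sup_{R\geq\rho,\,R>0}(h^{q}*\phi_{R})^{1/q},\qquad g=g_{0}.
$$
Clearly $g_{\rho}$ is nonincreasing in $\rho$, and $h\leq g$ (a.e.). When $t$ is fixed we often omit it. For two points $x,y$ we write
$$
S=g^{p}(t,x)+g^{p}(t,y),\qquad S_{\rho}=g_{\rho}^{p}(t,x)+g_{\rho}^{p}(t,y).
$$

\begin{lemma}\label{lemg}
(i) For $\rho\geq0$ we have $cM_{\rho}(h^{q})\leq g_{\rho}^{q}\leq NM_{\rho}(h^{q})$. For $\rho>0$ we have $\varepsilon\leq g_{\rho}\leq N\varepsilon/(\rho\wedge1)$.

(ii) $|g_{\rho}^{\beta}(t,x)-g_{\rho}^{\beta}(t,y)|\leq N\min(1,|x-y|/\rho)\,S^{1/2}$ for $\rho>0$.

(iii) $M_{\rho}(g^{p})\leq Ng_{\rho}^{p}$ for $\rho\geq0$. In particular, $g<\infty$ (a.e.).
\end{lemma}

\begin{proof}
The density $\phi_{R}$ is at least $c$ times the uniform density on $C_{R}(0,0)$. It is at most $N$ times the sum over $j\geq0$ of the uniform densities on $C_{2^{j}R}(0,0)$ with weights $2^{-j}$. Together with \eqref{norm} and a covering of large cylinders by unit ones, this gives (i).

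The function $\log\phi_{R}$ is $N/R$-Lipschitz in $x$. Hence $\log g_{\rho}$ is $N/\rho$-Lipschitz in $x$, which gives (ii).

For (iii) we use the argument of \cite{CR}. On $C_{R}(t,x)$,
$$
M(h^{q})\leq M(h^{q}I_{C_{2R}(t,x)})+NM_{R}(h^{q})(t,x).
$$
Raise this to the power $p/q<1$ and average over $C_{R}(t,x)$. The weak type $(1,1)$ of $M$ and Kolmogorov's inequality bound the result by $N\big(M_{R}(h^{q})(t,x)\big)^{p/q}$. For $R\geq\rho$ this is at most $Ng_{\rho}^{p}(t,x)$.
\end{proof}

Thus a solution is admissible if and only if $\int_{0}^{T}g^{p}(t,x_{t})\,dt<\infty$ (a.s.) for all $T$.

Let $a_{\rho}(t,y)$ be the average of $a(t,\cdot)$ over $B_{\rho}(y)$. Since $B_{\rho}(y)\subset B_{\rho+|x-y|}(x)$, condition \eqref{osc} shows that for $(t,x)$ outside a null set and all $y,\rho$
\begin{equation}\label{a1}
|a(t,x)-a_{\rho}(t,y)|\leq(1+|x-y|/\rho)^{d+1}\big(\rho g(t,x)\big)^{\alpha}.
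\end{equation}
Take $\rho=|x-y|$ and use \eqref{a1} for both $x$ and $y$. As $a$ is bounded and $p/\alpha\leq2$, we find that for $(t,x),(t,y)$ outside a null set
\begin{equation}\label{a2}
|a(t,x)-a(t,y)|^{2}\leq N|a(t,x)-a(t,y)|^{p/\alpha}\leq N|x-y|^{p}S.
\end{equation}

We will use Krylov's estimate \cite[Section 2.2]{Kr80} in the following form. Let $\xi_{t}$ be an It\^o process with drift $b_{t}$ whose diffusion matrix has eigenvalues in $[\delta,\delta^{-1}]$. Let $\tau\leq T$ be a stopping time with $E\int_{0}^{\tau}|b_{t}|\,dt\leq R$. Then
\begin{equation}\label{kry}
E\int_{0}^{\tau}|F(t,\xi_{t})|\,dt\leq C(d,\delta,T,R)\|F\|_{L_{d+1}(\bR^{d+1})}.
\end{equation}
By localization, any solution of \eqref{sde} spends zero time in a given null subset of $\bR^{d+1}$. So inequalities valid outside null sets may be used along solutions.

\section{Two auxiliary functions}

In this section $\sigma$ is any Borel square root of $a$. For $t<s$ let $\Pi(t,x;s,y)$ be the value at $x-y$ of the centered Gaussian density with covariance
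$$
A(t,s,y)=\int_{t}^{s}a_{\sqrt{s-v}}(v,y)\,dv.
$$
Write $u=s-t$, $\Phi_{u}(x)=u^{-d/2}e^{-\delta|x|^{2}/(8u)}$, and $\omega(v)=v^{\alpha}+v$. The eigenvalues of $A$ lie in $[\delta u,u/\delta]$. Hence, for $k=0,1,2$,
\begin{equation}\label{k1}
|D^{k}\Pi(t,x;s,y)|\leq Nu^{-k/2}\Phi_{u}(x-y),
\end{equation}
\begin{multline}\label{k2}
|D^{k}\Pi(t,x;s,y)-D^{k}\Pi(t,x';s,y)|\\
\leq Nu^{-k/2}\min\big(1,|x-x'|/\sqrt u\big)\big(\Phi_{u}(x-y)+\Phi_{u}(x'-y)\big).
\end{multline}
Acting in $(t,x)$, we have almost everywhere
$$
\cL\Pi=\tfrac12\big(a^{ij}(t,x)-a^{ij}_{\sqrt u}(t,y)\big)D_{ij}\Pi+b^{i}(t,x)D_{i}\Pi.
$$
The Gaussian decay absorbs the polynomial factor in \eqref{a1}, so that
\begin{equation}\label{k3}
|\cL\Pi(t,x;s,y)|\leq Nu^{-1}\omega\big(\sqrt u\,g(t,x)\big)\Phi_{u}(x-y).
\end{equation}

For a function $F(u,t,x)$, $u\geq0$, put
$$
\Pi[F](t,x)=\int_{t}^{\infty}\int_{\bR^{d}}\Pi(t,x;s,y)F(s-t,s,y)\,dy\,ds,
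$$
and define $(D\Pi)[F]$ and $(\cL\Pi)[F]$ in the same way. Also put
$$
F^{\sharp}(u)=M_{\sqrt u}\Big(\sup_{u\leq v\leq2u}|F(v,\cdot,\cdot)|\Big).
$$
For any nonincreasing $W\geq0$,
\begin{equation}\label{sharp}
\int_{0}^{\infty}\!\!\int_{\bR^{d}}W(u)\Phi_{u}(x-y)|F(u,t+u,y)|\,dy\,du\leq N\int_{0}^{\infty}W(u)F^{\sharp}(u)(t,x)\,du.
\end{equation}
Indeed, the part of the left side with $v\leq u\leq2v$ is at most $NvW(v)F^{\sharp}(v)(t,x)$, and it remains to integrate against $dv/v$. Below, \eqref{k1}--\eqref{k3} are always combined with \eqref{sharp}.

By Lemma \ref{lemg}, $g_{\sqrt u}\leq\min(g,N\varepsilon/\sqrt u)$ for $u\leq1$. The substitution $v=\sqrt u\,g$ and the inequalities $\alpha\leq1<p$ give
\begin{equation}\label{hed}
\int_{0}^{1}u^{-1}\omega(\sqrt u\,g)\,g_{\sqrt u}^{p}\,du\leq N\varepsilon^{\alpha}g^{p},\qquad
\int_{0}^{1}u^{-1/2}g_{\sqrt u}^{p}\,du\leq N\varepsilon g^{p-1}.
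\end{equation}
Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

\begin{lemma}\label{ito}
Let $F(u,t,x)$ be Borel, continuously differentiable in $u\geq0$, and zero for $u$ larger than some constant. Suppose that $|F|+|\partial_{u}F|\leq Cg^{p}(t,x)$ for all $u$ and almost all $(t,x)$. Then $U=\Pi[F]$ is bounded and continuous, and for every admissible solution
$$
dU(t,x_{t})=\cL U(t,x_{t})\,dt+DU(t,x_{t})\sigma(t,x_{t})\,dw_{t},
$$
where
\begin{equation}\label{LU}
DU:=(D\Pi)[F],\qquad\cL U:=-F(0,\cdot,\cdot)-\Pi[\partial_{u}F]+(\cL\Pi)[F].
\end{equation}
\end{lemma}

\begin{proof}
Let $F_{n}=(1-\chi(nu))F$ and $U_{n}=\Pi[F_{n}]$. By Lemma \ref{lemg},
$$
F^{\sharp}(u)+(\partial_{u}F)^{\sharp}(u)\leq Cg^{p}_{\sqrt u}\leq C(u\wedge1)^{-p/2}.
$$
Since $p<2$, $U_{n}\to U$ uniformly. The function $U_{n}$ has bounded generalized derivatives $\partial_{t}U_{n}$, $D^{2}U_{n}$ and a bounded continuous gradient. Mollification and \eqref{kry} show that It\^o's formula applies to it. We have
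$$
\cL U_{n}=\Pi[n\chi'(nu)F]-\Pi[(1-\chi(nu))\partial_{u}F]+(\cL\Pi)[F_{n}].
$$
From \eqref{hed}, $g\geq\varepsilon$, and $2(p-1)\leq p$ we get
$$
|\cL U_{n}|+|DU_{n}|^{2}\leq Cg^{p}\quad\text{(a.e.)},
$$
with $C$ independent of $n$. The same bounds show that $DU_{n}$ and the last two terms in $\cL U_{n}$ converge almost everywhere to the corresponding terms in \eqref{LU}.

It remains to treat the first term. Let $(t,x)$ be a parabolic Lebesgue point of $a$ and $F(0,\cdot,\cdot)$ with $g(t,x)<\infty$. Substitute $u=v/n$, $y=x+\xi/\sqrt n$. Locally in $L_{1}(dv\,d\xi)$,
$$
nA(t,t+v/n,y)\to va(t,x),\qquad F(v/n,t+v/n,y)\to F(0,t,x).
$$
The rescaled kernels have a common Gaussian majorant, and the contribution of large $\xi$ is uniformly small because $M(g^{p})(t,x)<\infty$. As $\int\chi'=-1$, the first term tends to $-F(0,t,x)$.

Admissibility and dominated convergence now allow us to pass to the limit in It\^o's formula for $U_{n}$.
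\end{proof}

The first auxiliary function compares $g^{p}$ with $g_{\rho}^{p}$ along solutions.

\begin{lemma}\label{lemH}
There are constants $c$, $N$, and $N_{1}\geq1$ such that, if $\varepsilon\leq c$ and $\rho\in(0,1]$, then $H=\Pi[\chi(u/\rho^{2})g^{p}]$ satisfies
$$
0\leq H\leq N\varepsilon^{p}\rho^{2-p},\qquad\cL H\leq-\tfrac12g^{p}+N_{1}g_{\rho}^{p}\quad\text{(a.e.)}.
$$
\end{lemma}

\begin{proof}
For $F=\chi(u/\rho^{2})g^{p}$, Lemma \ref{lemg} gives
$$
F^{\sharp}(u)\leq Ng_{\sqrt u}^{p}I_{u\leq\rho^{2}},\qquad
(\partial_{u}F)^{\sharp}(u)\leq N\rho^{-2}g_{\rho}^{p}I_{\rho^{2}/4\leq u\leq\rho^{2}}.
$$
In the second bound we used $M_{\rho/2}\leq NM_{\rho}$. The estimate of $H$ follows from the first bound. By \eqref{LU} and \eqref{hed}, $\cL H\leq-g^{p}+Ng_{\rho}^{p}+N\varepsilon^{\alpha}g^{p}$.
\end{proof}

The second function removes the drift from the difference of two solutions that are within distance $2r$ of each other.

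\begin{lemma}\label{lemU}
For any $r,\nu\in(0,1]$ there is an $\bR^{d}$-valued function $U$, of the form described in Lemma \ref{ito}, with the following properties. It is $N\nu$-Lipschitz in $x$, $|DU|\leq N\nu$, and for $(t,x),(t,y)$ outside a null set with $|x-y|\leq2r$
\begin{equation}\label{Uest}
|DU(x)-DU(y)|^{2}+r\big|(b+\cL U)(x)-(b+\cL U)(y)\big|\leq N\nu^{1-p}r^{p}S.
\end{equation}
\end{lemma}

\begin{proof}
Take $U=\Pi[F]$, where
$$
F(u,t,x)=b(t,x)\,\chi\big(h(t,x)/\ell(u)\big),\qquad\ell(u)=\frac{\nu r}{r^{2}+u}.
$$
Since $h\geq\varepsilon$, $F$ vanishes for large $u$. We have $|F|\leq\min(\ell,h)$. The derivative $\partial_{u}F$ vanishes unless $\ell/2\leq h\leq\ell$, and it is bounded by $Nh/(r^{2}+u)$. Therefore
$$
F^{\sharp}(u)\leq N\min(\ell(u),g),\qquad
(\partial_{u}F)^{\sharp}(u)\leq N\ell(u)^{1-p}(r^{2}+u)^{-1}g^{p}.
$$
The bound on $DU$ and the Lipschitz property follow from $\int_{0}^{\infty}u^{-1/2}\ell(u)\,du=\pi\nu$.

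In the remaining integrals we substitute $u=r^{2}v$, so that $r\ell=\nu/(1+v)$. We also use $\min(X,Y)\leq X^{1-\gamma}Y^{\gamma}$ for $\gamma\in[0,1]$. Put $G=r(g(x)+g(y))$, so that $G^{p}\leq Nr^{p}S$. By \eqref{k2}, with $\gamma=p/2$,
$$
|DU(x)-DU(y)|\leq N\int_{0}^{\infty}v^{-1/2}\min(1,v^{-1/2})\min\big((1+v)^{-1},G\big)\,dv\leq NG^{p/2}.
$$

Next, by \eqref{LU},
$$
b+\cL U=b\big(1-\chi(rh/\nu)\big)-\Pi[\partial_{u}F]+(\cL\Pi)[F].
$$
The first term vanishes unless $h>\nu/(2r)$, so it is bounded by $(2r/\nu)^{p-1}g^{p}$. For the second term, \eqref{k2} gives
$$
\big|\Pi[\partial_{u}F](x)-\Pi[\partial_{u}F](y)\big|\leq N(r/\nu)^{p-1}S\int_{0}^{\infty}\min(1,v^{-1/2})(1+v)^{p-2}\,dv,
$$
and the integral converges because $p<3/2$. For the third term we use \eqref{k3}, with $\gamma=p-\alpha$ and $\gamma=p-1$. At both $x$ and $y$,
\begin{align*}
r|(\cL\Pi)[F]|&\leq N\int_{0}^{\infty}\big(v^{\alpha/2-1}G^{\alpha}+v^{-1/2}G\big)\min\big((1+v)^{-1},G\big)\,dv\\
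&\leq NG^{p}\int_{0}^{\infty}\big(v^{\alpha/2-1}(1+v)^{p-1-\alpha}+v^{-1/2}(1+v)^{p-2}\big)\,dv.
\end{align*}
The last integral converges because $p\leq5/4<1+\alpha/2\leq3/2$. These estimates yield \eqref{Uest}.
\end{proof}

\section{Construction of the square root}

The construction has three parameters: $K\geq1$, $\Lambda\geq1$, and an integer $m\geq1$. They will be chosen in the next section, and the constants $N,c$ do not depend on them.

Let $\sfe(s)=(\cos s,\sin s)$. For $i=1,\dots,d$ and $j=0,\dots,m-1$ define $\bR^{2}$-valued functions
$$
\Psi_{ij}(t,x)=(\Psi_{ij}^{1},\Psi_{ij}^{2})(t,x)=K\sum_{\substack{k\geq0\\k\equiv j\ (\mathrm{mod}\ m)}}2^{-k\beta}\,g^{\beta}_{\Lambda2^{-k}}(t,x)\,\sfe(2^{k}x^{i}).
$$
The series converges absolutely where $g<\infty$. Elsewhere we set $\Psi_{ij}=0$. These functions may be unbounded, so we use them as phases. Let
$$
\Gamma_{i}=\Big(\frac{\delta}{4m}\Big)^{1/2}\big(\sfe(\Psi_{ij}^{1}),\sfe(\Psi_{ij}^{2})\big)_{j=0,\dots,m-1}\in\bR^{4m}.
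$$
Let $\Gamma$ be the block diagonal $d\times4md$ matrix with the rows $\Gamma_{1},\dots,\Gamma_{d}$ as its blocks. Then $\Gamma\Gamma^{*}=\delta I/2$. We set
\begin{equation}\label{sigma}
\sigma=(\sigma_{0},\Gamma),\qquad\sigma_{0}=(a-\delta I/2)^{1/2},\qquad d_{1}=d+4md.
\end{equation}
Then $\sigma\sigma^{*}=a$. If $a$ and $h$ do not depend on $t$, neither does $\sigma$. The matrix $\sigma_{0}$ is a Lipschitz function of $a$, so \eqref{a2} holds with $\sigma_{0}$ in place of $a$ on the left.

Put $K_{1}=\delta K^{2}/(4m)$ and define $Q_{i}=Q_{i}(t,x,y)\geq0$ by
\begin{equation}\label{Q}
\big(\Gamma(x)-\Gamma(y)\big)\big(\Gamma(x)-\Gamma(y)\big)^{*}=K_{1}\operatorname{diag}(Q_{1},\dots,Q_{d}).
\end{equation}

\begin{lemma}\label{lemQ}
Let $S<\infty$ and $z=x-y$. Then for every $i$
\begin{equation}\label{up}
Q_{i}\leq N\big(|z^{i}|^{p}+\Lambda^{-1}|z|^{p}\big)S.
\end{equation}
Suppose in addition that $\rho:=2\Lambda r\leq1$, $r/2\leq|z|\leq2r$, and $|z^{i}|\geq|z|/(2\sqrt d)$. Then
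\begin{equation}\label{low}
Q_{i}\geq c\,r^{p}S_{\rho}-N\big(2^{-m/2}+\Lambda^{-1}+\varepsilon^{p}K^{2}\big)r^{p}S.
\end{equation}
\end{lemma}

\begin{proof}
Write the increment of the $k$th term of the series as $\Delta_{k}'+\Delta_{k}''$, where
\begin{align*}
\Delta_{k}'&=2^{-k\beta}g^{\beta}_{\Lambda2^{-k}}(x)\big(\sfe(2^{k}x^{i})-\sfe(2^{k}y^{i})\big),\\
\Delta_{k}''&=2^{-k\beta}\big(g^{\beta}_{\Lambda2^{-k}}(x)-g^{\beta}_{\Lambda2^{-k}}(y)\big)\sfe(2^{k}y^{i}).
\end{align*}
By Lemma \ref{lemg} (ii),
$$
|\Delta_{k}'|\leq2^{-k\beta}\min(2,2^{k}|z^{i}|)S^{1/2},\qquad
|\Delta_{k}''|\leq N2^{-k\beta}\min(1,2^{k}|z|/\Lambda)S^{1/2}.
$$
Since $\sum_{k}2^{-k\beta}\min(1,2^{k}v)\leq Nv^{\beta}$, we obtain
\begin{equation}\label{sum}
\sum_{k}|\Delta_{k}'|\leq N|z^{i}|^{\beta}S^{1/2},\qquad\sum_{k}|\Delta_{k}''|\leq N(|z|/\Lambda)^{\beta}S^{1/2}.
\end{equation}
Let $D_{j}=|\Psi_{ij}(x)-\Psi_{ij}(y)|$. Then $K^{2}Q_{i}\leq\sum_{j}D_{j}^{2}\leq(\sum_{j}D_{j})^{2}$, and \eqref{up} follows.

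To prove \eqref{low}, choose $k\geq0$ with $1\leq2^{k}|z^{i}|<2$, and let $j\equiv k\pmod m$. Then $\Lambda2^{-k}\leq\rho$ and $cr\leq2^{-k}\leq2r$. Hence $|\Delta_{k}'|\geq c\,r^{\beta}g_{\rho}^{\beta}(x)$. The terms $\Delta_{l}'$ with $l\equiv k\pmod m$, $l\neq k$, add up in absolute value to at most
$$
N\big(2^{-m\beta}+2^{-m(1-\beta)}\big)r^{\beta}S^{1/2}\leq N2^{-m/4}r^{\beta}S^{1/2}.
$$
Use also the second bound in \eqref{sum}, and then interchange $x$ and $y$. This gives
$$
K^{-2}D_{j}^{2}\geq c\,r^{p}S_{\rho}-N(2^{-m/2}+\Lambda^{-1})r^{p}S.
$$
If $D_{j}\leq\pi$, then $K^{2}Q_{i}\geq(4/\pi^{2})D_{j}^{2}$, and \eqref{low} follows. If $D_{j}>\pi$, then \eqref{sum} implies $1\leq NK^{2}r^{p}S$. By Lemma \ref{lemg} (i),
$$
r^{p}S_{\rho}\leq N\varepsilon^{p}\leq N\varepsilon^{p}K^{2}r^{p}S.
$$
In this case the right side of \eqref{low} is nonpositive for a suitable $N$.
\end{proof}

\section{The distance between two solutions}\label{sec6}

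Put $\theta=(3-p)/2$, so that $2-p<\theta<1$. For $\kappa\in(0,1)$ let
$$
f(z)=\sum_{j=1}^{d}\big((z^{j})^{2}+\kappa^{2}|z|^{2}\big)^{\theta/2}.
$$
This function is homogeneous of degree $\theta$, is smooth away from the origin, and satisfies $|z|^{\theta}\leq f(z)\leq N|z|^{\theta}$. The constants $N,c$ will not depend on $\kappa$.

\begin{lemma}\label{lemf}
If $\kappa\leq c$ and $|z|=1$, then $|Df|+|D^{2}f|\leq N\kappa^{-2}$. Moreover, for every $i$ (no summation),
$$
|z^{i}|^{p}(D_{ii}f)^{+}\leq N\kappa^{\theta+p-2},\qquad
D_{ii}f\leq-c\quad\text{if }|z^{i}|\geq d^{-1/2}.
$$
\end{lemma}

\begin{proof}
Let $u_{j}=(z^{j})^{2}+\kappa^{2}|z|^{2}$. Then $\kappa^{2}\leq u_{j}\leq2$ and $|Du_{j}|^{2}\leq16u_{j}$, which gives the first assertion. Next,
$$
D_{ii}u_{j}^{\theta/2}=\theta(\delta^{ij}+\kappa^{2})\,u_{j}^{\theta/2-2}\big[u_{j}-(2-\theta)(\delta^{ij}+\kappa^{2})(z^{i})^{2}\big].
$$
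For $j\neq i$ this is at most $\kappa^{2}u_{j}^{\theta/2-1}\leq\kappa^{\theta}\leq\kappa^{\theta+p-2}$. For $j=i$ the bracket is at most $\kappa^{2}-(1-\theta)(z^{i})^{2}$. So this term is positive only if $|z^{i}|\leq N\kappa$, and it is then at most $2\kappa^{\theta-2}$. If $|z^{i}|\geq d^{-1/2}$ and $\kappa$ is small, it is at most $-\theta(1-\theta)/(8d)$. Summing over $j$ completes the proof.
\end{proof}

Let $x_{t},y_{t}$ be two admissible solutions of \eqref{sde} with the same Wiener process and filtration, where $\sigma$ is given by \eqref{sigma}. Put $z_{t}=x_{t}-y_{t}$. From now on $S$, $S_{\rho}$, and $Q_{i}$ are evaluated at $(t,x_{t},y_{t})$.

Let $r\leq1/(2\Lambda)$ and $\rho=2\Lambda r$. Take $H$ from Lemma \ref{lemH} and $U$ from Lemma \ref{lemU}, and set
$$
\tilde z_{t}=z_{t}+U(t,x_{t})-U(t,y_{t}).
$$
We require that $\nu$ be so small, and $K$ so large, that
\begin{equation}\label{req}
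|\tilde z_{t}-z_{t}|\leq N\nu|z_{t}|\leq\frac{|z_{t}|}{10\sqrt d},\qquad K_{1}\geq\nu^{-1-p}.
\end{equation}
By Lemma \ref{ito}, $d\tilde z_{t}=\Sigma_{t}\,dw_{t}+v_{t}\,dt$, where
\begin{align*}
v_{t}&=(b+\cL U)(x_{t})-(b+\cL U)(y_{t}),\\
\Sigma_{t}&=\big(I+DU(x_{t})\big)\big(\sigma(x_{t})-\sigma(y_{t})\big)+\big(DU(x_{t})-DU(y_{t})\big)\sigma(y_{t}).
\end{align*}
Note that $1\leq\nu^{1-p}\leq\nu^{2}K_{1}$. Hence \eqref{a2}, \eqref{Uest}, and \eqref{up} show that, for almost all $t$ with $|z_{t}|\leq2r$,
\begin{equation}\label{Sig}
\big|\Sigma_{t}-\big(0,\Gamma(x_{t})-\Gamma(y_{t})\big)\big|^{2}+r|v_{t}|\leq N\nu^{2}K_{1}r^{p}S,\qquad
|\Sigma_{t}|^{2}\leq NK_{1}r^{p}S.
\end{equation}

\begin{lemma}\label{step}
One can choose $\kappa,\nu,\Lambda,m,K,\varepsilon$, depending only on $d,\delta,\alpha,q,p$, so that \eqref{req} holds and the following is true. Let $r\leq1/(2\Lambda)$, and let $\tau$ be a stopping time with $|z_{\tau}|=r$ on $\{\tau<\infty\}$. Let $\tau'$ be the first time after $\tau$ at which $|z_{t}|\in\{r/2,2r\}$. Then
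$$
E\big(f(z_{\tau'})I_{\tau'<\infty}\mid\cF_{\tau}\big)\leq f(z_{\tau})\quad\text{on }\{\tau<\infty\}.
$$
\end{lemma}

\begin{proof}
Let $\tau\leq t<\tau'$, and put
$$
\eta=\kappa^{\theta+p-2}+\kappa^{-2}(\nu+\Lambda^{-1})+2^{-m/2}+\varepsilon^{p}K^{2}.
$$

\emph{The drift of $f(\tilde z_{t})$.} By \eqref{Q} and \eqref{Sig},
$$
|\Sigma_{t}\Sigma_{t}^{*}-K_{1}\operatorname{diag}(Q_{i})|+r|v_{t}|\leq N\nu K_{1}r^{p}S.
$$
So the drift of $f(\tilde z_{t})$ is at most
$$
\frac{K_{1}}{2}\sum_{i}Q_{i}D_{ii}f(\tilde z_{t})+N\kappa^{-2}\nu K_{1}r^{\theta+p-2}S.
$$
By \eqref{up} and \eqref{req}, $Q_{i}\leq N\big(|\tilde z_{t}^{i}|^{p}+(\nu+\Lambda^{-1})r^{p}\big)S$. Lemma \ref{lemf} then gives, for every $i$,
$$
Q_{i}D_{ii}f(\tilde z_{t})\leq N\eta\,r^{\theta+p-2}S.
$$
Now let $i$ be an index for which $|\tilde z^{i}_{t}|$ is largest. Then $D_{ii}f(\tilde z_{t})\leq-c\,r^{\theta-2}$. Also $|z_{t}^{i}|\geq|z_{t}|/(2\sqrt d)$ by \eqref{req}, so \eqref{low} applies to this index. Altogether, the drift of $f(\tilde z_{t})$ is at most
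\begin{equation}\label{drift}
K_{1}r^{\theta+p-2}\big(-c_{0}S_{\rho}+N\eta S\big),
\end{equation}
where $c_{0}>0$ depends only on $d,\delta,\alpha,q,p$.

\emph{A supermartingale.} The negative term in \eqref{drift} contains $S_{\rho}$, which may be much smaller than $S$. The function $H$ makes up for this. By Lemma \ref{lemH}, the drift of $H(t,x_{t})+H(t,y_{t})$ is at most $-S/2+N_{1}S_{\rho}$. By \eqref{Sig}, the drift of $|\tilde z_{t}-\tilde z_{\tau}|^{2}$ is at most $N_{2}K_{1}r^{p}S$. Put $c_{1}=c_{0}/N_{1}$, $c_{2}=c_{1}/(4N_{2})$, and
$$
V_{t}=f(\tilde z_{t})+c_{1}K_{1}r^{\theta+p-2}\big(H(t,x_{t})+H(t,y_{t})\big)+c_{2}r^{\theta-2}|\tilde z_{t}-\tilde z_{\tau}|^{2}.
$$
The drift of $V_{t}$ is at most $K_{1}r^{\theta+p-2}(N\eta-c_{1}/4)S$. If $\eta$ is small, $V$ is therefore a nonnegative continuous local supermartingale between $\tau$ and $\tau'$. By Fatou's lemma,
\begin{equation}\label{V}
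E(V_{\tau'}I_{\tau'<\infty}\mid\cF_{\tau})\leq V_{\tau}.
\end{equation}

\emph{The values at the endpoints.} We have $|f(\tilde z_{t})-f(z_{t})|\leq N\kappa^{-2}\nu r^{\theta}\leq N\eta r^{\theta}$. On $\{\tau'<\infty\}$, \eqref{req} gives $|\tilde z_{\tau'}-\tilde z_{\tau}|\geq r/4$. With the bound on $H$ from Lemma \ref{lemH}, we obtain
\begin{align*}
V_{\tau'}&\geq f(z_{\tau'})+(c_{2}/16-N\eta)r^{\theta},\\
V_{\tau}&\leq f(z_{\tau})+N\big(\eta+K_{1}\Lambda^{2-p}\varepsilon^{p}\big)r^{\theta}.
\end{align*}
Recall that $f(z_{\tau'})\leq Nr^{\theta}$ and $r^{\theta}\leq f(z_{\tau})$. Hence there are $c_{3},c_{4}>0$, depending only on $d,\delta,\alpha,q,p$, such that the condition
\begin{equation}\label{small}
\eta+K_{1}\Lambda^{2-p}\varepsilon^{p}\leq c_{4}
\end{equation}
implies \eqref{V} as well as
$$
V_{\tau'}\geq(1+c_{3})f(z_{\tau'}),\qquad V_{\tau}\leq(1+c_{3})f(z_{\tau}).
$$
These three inequalities give the assertion.

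\emph{The choice of parameters.} First take $\kappa$ small, using $\theta+p-2>0$. Next take $\nu$ small and $\Lambda,m$ large. Then take $K$ so large that $K_{1}\geq\nu^{-1-p}$. Finally take $\varepsilon$ small. In this order we can satisfy \eqref{req}, \eqref{small}, and the hypotheses of Lemmas \ref{lemH} and \ref{lemf}.
\end{proof}

The parameters, and with them $\sigma$ and $d_{1}$, are now fixed.

\begin{theorem}\label{uniq}
If $x_{0}=y_{0}$, then $x_{t}$ and $y_{t}$ are indistinguishable.
\end{theorem}

\begin{proof}
Take integer powers of two $r<r_{0}\leq1/(2\Lambda)$. Let $T_{0}=0$. For $j\geq1$ let $\tau_{j}$ be the first time after $T_{j-1}$ at which $|z_{t}|=r$, and let $T_{j}$ be the first time after $\tau_{j}$ at which $|z_{t}|=r/2$. We estimate the chance that one of these excursions reaches $r_{0}$, and then the number of excursions.

Starting at $\tau_{j}$, observe $z_{t}$ at the successive moments when $|z_{t}|$ doubles or halves, until $|z_{t}|\in\{r/2,r_{0}\}$. Record the values of $f(z_{t})$, and record zero if the next moment is infinite. By Lemma \ref{step} these values form a nonnegative supermartingale. By continuity, only finitely many such moments occur in a bounded time interval. The maximal inequality gives, on $\{\tau_{j}<\infty\}$,
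\begin{equation}\label{esc}
P\big(|z_{t}|\text{ reaches }r_{0}\text{ between }\tau_{j}\text{ and }T_{j}\mid\cF_{\tau_{j}}\big)\leq N(r/r_{0})^{\theta}.
\end{equation}

Let $\zeta_{n}=n\wedge\inf\{t:\int_{0}^{t}S\,ds\geq n\}$. By admissibility, $\zeta_{n}\to\infty$ (a.s.). Let $\tilde z$ correspond to $r$. Between $T_{j-1}$ and $\tau_{j}$ we have $|z_{t}|\leq r$. So It\^o's formula and \eqref{Sig} give, for every $J$,
$$
E\sum_{j=1}^{J}\big(|\tilde z_{\tau_{j}\wedge\zeta_{n}}|^{2}-|\tilde z_{T_{j-1}\wedge\zeta_{n}}|^{2}\big)\leq NK_{1}r^{p}n.
$$
By \eqref{req}, each term with $\tau_{j}\leq\zeta_{n}$ is at least $(0.9r)^{2}-(0.55r)^{2}\geq r^{2}/2$. At most one other term is nonzero, and it is at least $-r^{2}$. Therefore
$$
\sum_{j\geq1}P(\tau_{j}\leq\zeta_{n})\leq2+NK_{1}nr^{p-2}.
$$
Combining this with \eqref{esc}, we get
$$
P\Big(\sup_{t\leq\zeta_{n}}|z_{t}|\geq r_{0}\Big)\leq N\big(1+K_{1}nr^{p-2}\big)(r/r_{0})^{\theta}.
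$$
The right side tends to zero as $r\downarrow0$, because $\theta+p-2>0$. It remains to let $r_{0}\downarrow0$ and $n\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first construct an admissible weak solution. Let $a^{n},b^{n},h^{n}$ be the mollifications of $a,b,h$ in $(t,x)$ with a common nonnegative compactly supported kernel. By the inequalities of Jensen and Minkowski, they satisfy Assumption \ref{A1}, \eqref{osc}, and \eqref{norm}. They are smooth and have bounded derivatives.

Let $g^{n}$ be built from $h^{n}$ as $g$ is built from $h$. Let $x^{n}_{t}$ solve \eqref{sde} with the coefficients $(a^{n})^{1/2}$ and $b^{n}$. This solution is admissible because $g^{n}$ is bounded. Lemmas \ref{ito} and \ref{lemH} with $\rho=1$ give
\begin{equation}\label{unif}
E\int_{0}^{T}|b^{n}|^{p}(t,x^{n}_{t})\,dt\leq E\int_{0}^{T}(g^{n})^{p}(t,x^{n}_{t})\,dt\leq N(1+T).
\end{equation}
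Since $p>1$ and the $a^{n}$ are uniformly bounded, the laws of $x^{n}$ are tight. Pass to a subsequence and use Skorokhod's representation, so that $x^{n}\to x$ locally uniformly (a.s.).

For every $R$, Fatou's lemma gives $\liminf_{n}g^{n}(t,x_{t}^{n})\geq(h^{q}*\phi_{R})^{1/q}(t,x_{t})$. Take the supremum over $R$ and apply Fatou's lemma to \eqref{unif}. We obtain
\begin{equation}\label{lim}
E\int_{0}^{T}g^{p}(t,x_{t})\,dt\leq N(1+T).
\end{equation}

By \eqref{unif}, estimate \eqref{kry} with $\tau=T$ holds for $x^{n}$ uniformly in $n$. It therefore holds for $x$ when $F$ is the indicator of an open set. By the theorems of Egorov and Lusin, we can remove from $[0,T]\times\bar B_{R}(0)$ an open set of arbitrarily small measure so that, on what is left, $a$ and $b$ are continuous and $a^{n}\to a$, $b^{n}\to b$ uniformly. The processes spend little time in the removed set. Hence
$$
a^{n}(t,x_{t}^{n})\to a(t,x_{t}),\qquad b^{n}(t,x^{n}_{t})\to b(t,x_{t})
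$$
in measure on $[0,T]\times\Omega$. By \eqref{unif} the convergence also holds in $L_{1}$.

It follows that $x_{t}-\int_{0}^{t}b(s,x_{s})\,ds$ is a continuous martingale with quadratic variation $\int_{0}^{t}a(s,x_{s})\,ds$. By the representation theorem \cite[Section II.7]{IW}, an extension of the probability space carries a $d_{1}$-dimensional Wiener process for which \eqref{sde} holds with our $\sigma$. This solution is admissible by \eqref{lim}.

Admissibility depends only on the law of the solution. So the Yamada--Watanabe construction \cite{YW}, which joins two weak solutions as conditionally independent processes given a common Wiener process, turns two admissible solutions into two admissible solutions. By Theorem \ref{uniq} they coincide. Consequently there is one nonanticipating functional of $w$ that equals every admissible solution. Applied to any $d_{1}$-dimensional Wiener process, it produces an admissible strong solution. This proves Theorem \ref{main}.

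By the same representation theorem, an admissible solution for any other square root can be written as a solution for our $\sigma$. This gives the statement about laws made after the theorem.

For Corollary \ref{cor}, take $h$ equal to a large constant and $R_{0}$ small. Then $g$ is constant and every solution is admissible. By \eqref{a2} and \eqref{up}, $\sigma$ is H\"older continuous of order $p/2$ in $x$. \qed

\section{Proof of Theorem \ref{dist}}\label{sec8}

Take $\delta=1/2$, $\alpha=1$, $q=2$, and $p\in(1,5/4]$ with $p<2-2\mu$. Let $\sigma$ be given by \eqref{sigma} for $a=I$ and $h\equiv\varepsilon$, with the parameters from Lemma \ref{step}. Then $g_{\rho}\equiv\varepsilon$ and $S=S_{\rho}=2\varepsilon^{p}$. The matrix $\sigma$ is independent of $t$ and $b$, and it is H\"older continuous by \eqref{up}.

Fix $\mu'\in(\mu,1-p/2)$, so that $1-\mu'>1/2>\mu$. Let $P_{s}$ be the heat semigroup. We use two standard estimates in H\"older--Besov spaces \cite[Chapter 2]{BCD}: for $0<s\leq T$,
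$$
\|P_{s}F\|_{C^{2-\mu'}}\leq Cs^{-1+(\mu'-\mu)/2}\|F\|_{C^{-\mu}},\qquad
\|FG\|_{C^{-\mu}}\leq C\|F\|_{C^{-\mu}}\|G\|_{C^{1-\mu'}}.
$$
They show that for large $\lambda$ the right side of
$$
u(t)=\int_{t}^{T}e^{-\lambda(s-t)}P_{s-t}\big(b+b^{i}D_{i}u\big)(s)\,ds
$$
is a contraction in $L_{\infty}([0,T];C^{2-\mu'})$. Its fixed point is the function $u$ in \eqref{virt}. This function is continuous in $(t,x)$, and its norm is $O(\lambda^{-(\mu'-\mu)/2})$. We take $\lambda$ so large that $|Du|\leq\nu$.

The map $x\mapsto x+u(t,x)$ is then bi-Lipschitz. In the variable $x+u(t,x)$, equation \eqref{virt} is an It\^o equation with bounded coefficients that are continuous in space. Hence it has a weak solution.

Let $x_{t},y_{t}$ be two solutions with the same starting point and Wiener process. We repeat Section \ref{sec6} on $[0,T]$, taking $U=u$ for every $r$ and $H=0$. By \eqref{virt}, $d\tilde z_{t}=\Sigma_{t}\,dw_{t}+v_{t}\,dt$, with the same formula for $\Sigma_{t}$ and with $v_{t}=\lambda(u(t,x_{t})-u(t,y_{t}))$. If $|z_{t}|\leq2r$ and $r$ is small, then
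$$
|Du(t,x_{t})-Du(t,y_{t})|^{2}+r|v_{t}|\leq C(r^{2-2\mu'}+r^{2})\leq r^{p}S,
$$
because $2-2\mu'>p$. Thus \eqref{Sig} holds for all sufficiently small $r$. The only properties of $H$ used in Lemma \ref{step} are its bounds and the fact that the drift of $H(t,x_{t})+H(t,y_{t})$ is at most $-S/2+N_{1}S_{\rho}$. Both hold for $H=0$, since $S=S_{\rho}$ and $N_{1}\geq1$.

The proofs of Lemma \ref{step} and Theorem \ref{uniq} therefore apply for all sufficiently small $r_{0}$, and they give $x_{t}=y_{t}$ on $[0,T]$. The Yamada--Watanabe theorem now yields a strong solution. \qed

\end{document}
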